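\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Local-global principles and \'ez fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Q}{\mathbb Q}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\maketitle

\begin{abstract}
We prove that every perfect $PAC$ field is \'ez, so that its definable sets are finite unions of definable \'etale open subsets of Zariski closed sets. This settles a problem left open by Walsberg and Ye \cite{WY}, who treated bounded $PAC$ fields and Frobenius fields. In characteristic zero we prove the same for every field satisfying a local-global principle with respect to its orderings and a uniform set of valuations. This includes all $PRC$ and $PpC$ fields, with no assumption on the absolute Galois group. The main tool is an Ax--Kochen--Ershov type theorem for Pr\"ufer domains which are henselian along an ideal.
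\end{abstract}

\section{Introduction and preliminaries}
A set definable in an algebraically closed, real closed or $p$-adically closed field is a finite union of relatively open subsets of Zariski closed sets. The three topologies involved are instances of the \'etale open topology of Johnson, Tran, Walsberg and Ye \cite{JTWY}, which makes sense over any field. Walsberg and Ye \cite{WY} studied the fields whose definable sets have such a description, and called them \'ez. They showed that these fields are perfect and algebraically bounded, and developed a tame topology for their definable sets.

The examples in \cite{WY} are the large model complete fields, the $t$-henselian fields of characteristic $0$, and the perfect $PAC$ fields which are bounded or Frobenius. Bounded $PRC$ and $PpC$ fields are accessible through their model completeness after naming constants \cite{Montenegro}. The case of an arbitrary perfect $PAC$ field was left open, although such a field was known to be algebraically bounded by work of Chatzidakis and Hrushovski \cite{CH}. Here we deal with this case, and in characteristic $0$ with a much wider class of fields.

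Fields are structures in the language of rings, and ``definable'' means definable with parameters. We write $K^{\alg}$ for the algebraic closure of $K$, $\Gal(K)$ for its absolute Galois group, and $K_w$ for its henselization at a valuation $w$. The maximal ideal of a local ring $V$ is $\m_V$. Basic valuation theory, as in \cite{EP}, is used freely.

\begin{Definition}
(i) The \'etale open topology on $K^n$ has as a basis the sets $\pi(Y(K))$, where $\pi:Y\to\mathbb A^n$ is an \'etale morphism of $K$-varieties. Subsets of $K^n$ carry the induced topology.
\newline
(ii) $K$ is large if every smooth $K$-curve with a $K$-point has infinitely many.
\newline
(iii) $K$ is \'ez if it is large and every definable subset of every $K^n$ is a finite union of definable \'etale open subsets of Zariski closed sets.
\newline
(iv) $K$ is $PAC$ if every geometrically integral $K$-variety has a $K$-point.
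\end{Definition}

\begin{Definition} Let $K$ have characteristic $0$.
\newline
(i) A set $\W$ of valuations on $K$ is uniform if there are finitely many pairs $(s,f)$, with $s\in K^\times$ and $f\in K[x]$ monic, separable and nonconstant, with the following property. For each $w\in\W$, one of the pairs is such that $w(s)>0$ and $f$ has no root in $K_w$.
\newline
(ii) $K$ satisfies a uniform local-global principle if there is a uniform set $\W$ such that a smooth geometrically integral affine $K$-variety has a $K$-point whenever it has a point in every real closure of $K$ and in every $K_w$ with $w\in\W$.
\end{Definition}

\begin{Remark} The following fields of characteristic $0$ satisfy a uniform local-global principle.
\newline
(i) $PAC$ fields and pseudo real closed ($PRC$) fields.
\newline
(ii) Pseudo $p$-adically closed ($PpC$) fields, and the field of totally $S$-adic algebraic numbers for a finite set $S$ of places of $\Q$.
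\newline
(iii) Fields satisfying the principle in Definition 1.2(ii) for some finite set $\W$ of nontrivial valuations, and in particular henselian fields.
\end{Remark}
\noindent
{\em Comments.} In (i) take $\W=\emptyset$. In (ii) take the $p$-valuations for the finitely many primes $p$ concerned, with the pairs $(p,x^2-p)$. For the totally $S$-adic numbers the principle is a theorem, for which see \cite{Pop1}. In (iii) discard those $w$ for which $K_w$ is algebraically closed, as they impose no condition. The remaining set is uniform.

\vspace{2mm}
\noindent
Our main result is the following.

\begin{Theorem} Suppose that either
\newline
(a) $K$ is a perfect $PAC$ field, or
\newline
(b) $K$ has characteristic $0$ and satisfies a uniform local-global principle.
\newline
Then $K$ is \'ez, and so is every field elementarily equivalent to $K$.
\end{Theorem}

Since \'ez fields are perfect, it follows that a $PAC$ field is \'ez if and only if it is perfect. It also follows from \cite{WY} that the fields in (b) are algebraically bounded. This is a common generalization, in characteristic $0$, of \cite{CH} and of van den Dries' theorem on pure henselian fields \cite{vdD}. Nothing is assumed in (b) about $\Gal(K)$, or about the residue fields and value groups of the members of $\W$. On the other hand largeness alone would not suffice: $\mathbb C((x,y))$ is large by \cite{Pop2}, and is not \'ez (see \cite{WY}).

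The theorem will be deduced from a statement about types (Proposition 3.1). It says that two subfields of a henselian local subring which agree modulo the maximal ideal have the same type. In case (a) this follows quickly from the known description of types in $PAC$ fields. In case (b) we use no such description. Instead we enlarge the local ring to a Pr\"ufer domain, henselian along an ideal, whose fraction field is an elementary extension of $K$. We then carry out a back-and-forth argument with respect to this ring.

\section{Henselian pairs}
Recall that a ring $R$ and an ideal $I$ form a {\em henselian pair} if $I$ lies in the Jacobson radical, and any factorization modulo $I$ of a monic polynomial into two coprime monic factors lifts to $R$. A domain $O$ is {\em Pr\"ufer} if its localizations at primes are valuation rings. Equivalently, for all $a,b\in O$ there is $r\in O$ with $rb\in aO$ and $(1-r)a\in bO$. Both notions are first order, and both are preserved under unions of chains.

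\begin{Fact} In (i)--(iii) let $(R,I)$ be a henselian pair.
\newline
(i) $(R,\sqrt I)$ is henselian, and so is $(S,IS)$ for any integral $R$-algebra $S$.
\newline
(ii) If $g\in R[x]$, $g(0)\in I$ and $g'(0)$ is a unit, then $g$ has a root in $I$.
\newline
(iii) If $Y$ is a connected proper $R$-scheme, then $Y\otimes_R R/I$ is connected.
\newline
(iv) Any pair $(B,I)$ has a henselization $(B^h,IB^h)$, through which every map from $(B,I)$ to a henselian pair factors. The ring $B^h$ is a filtered colimit of \'etale $B$-algebras, and $B^h/IB^h=B/I$.
\newline
(v) A nonzero filtered colimit of \'etale algebras over a normal domain is itself a normal domain, provided it has no nontrivial idempotents.
\end{Fact}
\noindent
{\em Comment.} For (i), (ii) and (iv) see the sections on henselian pairs and their henselizations in \cite[More on Algebra]{Stacks}. Part (iii) is the degree $0$ case of proper base change for henselian pairs \cite{Gabber}. It also follows from Stein factorization and (i). Part (v) holds because an \'etale algebra over a normal domain is a finite product of normal domains, and its map to the colimit factors through exactly one of them.

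\begin{Fact} (See \cite{Gilmer}.) Let $O$ be a Pr\"ufer domain with fraction field $F$. Nonzero finitely generated fractional ideals of $O$ are invertible. Every ring between $O$ and $F$ is Pr\"ufer, and so is the integral closure of $O$ in any algebraic extension of $F$.
\end{Fact}

For the rest of this section $F$ is a field of characteristic $0$ and $\Omega=F^{\alg}$. By a {\em henselian pair in $F$} we mean a henselian pair $(R,I)$ with $\Q\subseteq R\subseteq F$. For such a pair let
$$\V(R,I)=\{V: V\text{ is a valuation ring of }\Omega,\ R\subseteq V,\ I\subseteq\m_V\}.$$
Give this set the Zariski topology, generated by the sets $\{V:x\in V\}$ for $x\in\Omega$. The sets $\{V:x\in\m_V\}$ are then closed. The space $\V(R,I)$ is nonempty and is stable under $\Gal(F)$. It is quasi-compact, being closed in the space of all valuation rings of $\Omega$ containing $R$.

\begin{Lemma} $\V(R,I)$ is connected.
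\end{Lemma}
\noindent
{\em Proof.} Suppose it is partitioned into nonempty open sets $U_1,U_2$. By quasi-compactness there are $x_1,\dots,x_N\in\Omega$ such that each $U_i$ is a finite union of finite intersections of sets $\{V:x_j\in V\}$. Let $Y$ be the closure of the point $(x_1,\dots,x_N)$ in $(\mathbb P^1_R)^N$, with its reduced structure. Then $Y$ is integral and proper over $R$, and its function field is a subfield of $\Omega$.

Each $V\in\V(R,I)$ has a centre on $Y$, which lies in $Y_0=Y\otimes_R R/I$. Every point of $Y_0$ arises in this way, since its local ring on $Y$ is dominated by a valuation ring of $\Omega$. Also $x_j\in V$ if and only if the $j$th coordinate of the centre of $V$ lies in $\mathbb A^1$. So $U_1$ and $U_2$ are the preimages of two nonempty open sets which partition $Y_0$. This contradicts Fact 2.1(iii). \qed

\vspace{2mm}
\noindent
If $J\subseteq\Omega$ and $A$ is a subfield of $\Omega$, call a field embedding $\phi:A\to\Omega$ {\em $J$-close} if $\phi(x)\in x(1+J)$ for all $x\in A$. We first consider a single valuation.

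\begin{Lemma} Let $V\supseteq\Q$ be a valuation ring of $\Omega$, with maximal ideal $\m$. An $\m$-close embedding of a subfield $A$ has exactly one $\m$-close extension to $A^{\alg}$, and hence exactly one to each intermediate field.
\end{Lemma}
\noindent
{\em Proof.} Two such extensions to $A^{\alg}$ differ by an $\m$-close automorphism $\tau$ of $A^{\alg}$ over $A$. Given $x\in A^{\alg}$, choose $n\geq1$ with $\tau^nx=x$, and put $y=\tau x-x$. Then
$$0=\sum_{i<n}\tau^iy\in y(n+\m).$$
As $n$ is a unit of $V$ we get $y=0$. This proves uniqueness.

For existence let $\psi:B\to\Omega$ be a maximal $\m$-close extension with $B\subseteq A^{\alg}$, and let $v$ be the valuation of $V$. Note that $\psi$ preserves values and residues.

First, $\psi$ extends to an embedding of valued fields from the henselization $B^h$ into $\Omega$. As $B^h/B$ is immediate, a nonzero element of $B^h$ has the form $b(1+y)$ with $b\in B$ and $y\in\m\cap B^h$. So the extension is $\m$-close, and $B$ is henselian by maximality.

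Next let $\xi\in V/\m$ be algebraic of degree $n$ over the residue field of $B$. Lift its minimal polynomial to a monic $g\in(V\cap B)[x]$, which is irreducible over $B$. Since $g$ and $g^\psi$ have the same reduction, they have roots $\alpha$ and $\alpha'$ with residue $\xi$. Extend $\psi$ by $\alpha\mapsto\alpha'$. A nonzero element of $B(\alpha)$ has the form $b\,h(\alpha)$, where $b\in B^\times$ and $h\in(V\cap B)[x]$ has degree less than $n$ and nonzero reduction. The elements $h(\alpha)$ and $h^\psi(\alpha')$ have the same nonzero residue, so the extension is $\m$-close. Hence the residue field of $B$ is algebraically closed.

Finally suppose that $\ell$ is prime, $b\in B^\times$ and $v(b)\notin\ell\,v(B^\times)$. Choose $\alpha$ with $\alpha^\ell=b$, and $\epsilon\in1+\m$ with $\epsilon^\ell=\psi(b)/b$. Extend $\psi$ by $\alpha\mapsto\epsilon\alpha$. The nonzero terms of a sum $\sum_{i<\ell}b_i\alpha^i$ have distinct values, and each is multiplied by an element of $1+\m$. So this proper extension is $\m$-close, a contradiction.

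Thus $B$ is henselian with divisible value group, and its residue field is algebraically closed of characteristic $0$. So $B=A^{\alg}$. \qed

\begin{Corollary} Let $(R,I)$ be a henselian pair in $F$, and put
$$\tilde I=\bigcap_{V\in\V(R,I)}\m_V.$$
Let $A$ be a subfield of $F$ and $\phi:A\to F$ an $I$-close embedding. Then $\phi$ has a unique $\tilde I$-close extension $\tilde\phi:A^{\alg}\to\Omega$, and $\tilde\phi$ commutes with $\Gal(F)$.
\end{Corollary}
\noindent
{\em Proof.} Let $B/A$ be finite, and let $\psi_1,\dots,\psi_n$ be the extensions of $\phi$ to embeddings $B\to\Omega$. The set
$$C_j=\{V\in\V(R,I):\psi_j(x)/x-1\in\m_V\text{ for all }x\in B^\times\}$$
is closed. By Lemma 2.4 each $V$ lies in exactly one $C_j$. By Lemma 2.3 one $C_j$ is therefore the whole space and the others are empty. So $\phi$ has exactly one $\tilde I$-close extension to $B$. These extensions are compatible, and their union is $\tilde\phi$. If $\sigma\in\Gal(F)$ then $\sigma\tilde\phi\sigma^{-1}$ is also an $\tilde I$-close extension of $\phi$, so it equals $\tilde\phi$. \qed

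\vspace{2mm}
\noindent
To extend close embeddings to transcendental elements we need the ring to be Pr\"ufer.

\begin{Proposition} Let $(O,J)$ be a henselian pair in $F$, where $O$ is a Pr\"ufer domain with fraction field $F$. Then every $J$-close embedding of a subfield of $F$ into $F$ is a partial elementary map of $F$.
\end{Proposition}
\noindent
{\em Proof.} By Fact 2.1(i) we may assume that $J$ is radical. As the hypotheses are first order, we may also assume that $(F,O,J)$ is $\aleph_1$-saturated. Let $\tilde O$ be the integral closure of $O$ in $\Omega$, and let $\tilde J$ be as in Corollary 2.5. Then $\tilde J$ is an $\tilde O$-module which is stable under $\Gal(F)$, and $1+\tilde J$ is a multiplicative group.

We have $\tilde J\cap F=J$. Indeed let $x\in\tilde J\cap F$. For each prime $\p\supseteq J$ of $O$, the valuation ring $O_\p$ extends to a member of $\V(O,J)$, so $x\in\p O_\p$. Every maximal ideal contains $J$, so $x\in O$. Then $x$ lies in every prime containing $J$, so $x\in J$.

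It suffices to show that the $J$-close isomorphisms between countable subfields of $F$ form a back-and-forth system. This family is closed under inverses. So let $\phi:A\to F$ be $J$-close with $A$ countable, and let $c\in F$. We must extend $\phi$ to $A(c)$. Let $\tilde\phi$ be given by Corollary 2.5. If $c\in A^{\alg}$, then $\tilde\phi$ maps $A(c)$ into $F$ because it commutes with $\Gal(F)$, and its restriction to $A(c)$ is $J$-close. So assume that $c$ is transcendental over $A$.

\vspace{2mm}
\noindent
{\em Claim.} For every nonempty finite $\Gal(F)$-stable set $\Delta\subseteq A^{\alg}$ there is $c'\in F$ such that $c'-\tilde\phi(\beta)\in(c-\beta)(1+\tilde J)$ for all $\beta\in\Delta$.
\newline
{\em Proof of claim.} Put $\delta_\alpha=\tilde\phi(\alpha)-\alpha$ for $\alpha\in\Delta$. Writing $c'=c+e$, we need $e\in F$ with
$$e-\delta_\beta\in(c-\beta)\tilde J\quad\text{for all }\beta\in\Delta.\eqno(*)$$
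The fractional ideal of $\tilde O$ generated by the elements $(c-\alpha)^{-1}$ is invertible, by Fact 2.2. So there are $\mu_\alpha\in\Omega$ such that $\mu_\alpha/(c-\beta)\in\tilde O$ for all $\alpha,\beta\in\Delta$, and such that the elements $\lambda_\alpha=\mu_\alpha/(c-\alpha)$ have sum $1$. Then
$$\lambda_\alpha(\alpha-\beta)=\lambda_\alpha(c-\beta)-\mu_\alpha\in(c-\beta)\tilde O.$$
Also, as $\tilde\phi$ is $\tilde J$-close,
$$\delta_\alpha-\delta_\beta=\tilde\phi(\alpha-\beta)-(\alpha-\beta)\in(\alpha-\beta)\tilde J.$$
Let $e_0=\sum_\alpha\lambda_\alpha\delta_\alpha$. Then $e_0-\delta_\beta=\sum_\alpha\lambda_\alpha(\delta_\alpha-\delta_\beta)$, so $e_0$ is a solution of $(*)$ in $\Omega$. For $\sigma\in\Gal(F)$ we have $\sigma\delta_\alpha=\delta_{\sigma\alpha}$, so all the conjugates of $e_0$ over $F$ are solutions. Since $\tilde J$ is a $\Q$-vector space, their average is a solution too, and it lies in $F$. This proves the claim.

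\vspace{2mm}
\noindent
Given finitely many nonzero polynomials in $A[x]$, apply the claim to a set $\Delta$ containing their roots. For each of these polynomials $g$, factorization into linear factors gives
$$g^\phi(c')/g(c)\in(1+\tilde J)\cap F=1+J.$$
By saturation there is one $c'\in F$ for which this holds for all nonzero $g\in A[x]$. Then $c'$ is transcendental over $\phi(A)$, and $c\mapsto c'$ defines a $J$-close extension of $\phi$ to $A(c)$. \qed

\vspace{2mm}
\noindent
The last lemma of this section produces Pr\"ufer domains from arbitrary henselian pairs.

\begin{Lemma} Let $(R,I)$ be a henselian pair in $F$. There are a regular extension $F'$ of $F$ and a Pr\"ufer domain $O\supseteq R$ with fraction field $F'$ such that
\newline
(i) $(O,IO)$ is henselian, and
\newline
(ii) if a field $E\supseteq F$ has a henselian valuation ring $V$ with $R\subseteq V$ and $I\subseteq\m_V$, then $F'$ embeds over $F$ in an elementary extension of $E$.
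\end{Lemma}
\noindent
{\em Proof.} Let $u$ be an indeterminate. For a valuation ring $V$ with valuation $v$, write $V(u)$ for the ring of the Gauss valuation $v(\sum g_iu^i)=\min v(g_i)$. Put
$$D=\bigcap_{V\in\V(R,I)}V(u)\subseteq\Omega(u),\qquad B=D\cap F(u).$$
Then $R[u]\subseteq B$, and $g_i/g\in D$ for every nonzero $g=\sum g_iu^i\in\Omega[u]$.

Let $g,h\in F[u]$ be nonzero, and put $k=g+u^Nh$ with $N>\deg g$. Then $g/k$ and $h/k$ lie in $B$, so $B$ has fraction field $F(u)$. If $a,b\in B$ satisfy $a/b=g/h$, then for $r=g/k$ we have $rb=(h/k)a$ and $(1-r)a=u^N(g/k)b$. So $B$ is Pr\"ufer. The ring $D$ is integrally closed in $\Omega(u)$, and is stable under $\Gal(F)$ with ring of invariants $B$. So $D$ is the integral closure of $B$ in $\Omega(u)$, and is Pr\"ufer as well.

\vspace{2mm}
\noindent
{\em Claim.} $\Spec(D/ID)$ is nonempty and connected.
\newline
{\em Proof of claim.} By Lemma 2.3 it is enough to see that $V\mapsto D\cap\m_{V(u)}$ is a continuous map of $\V(R,I)$ onto this space. A nonzero element $g/h$ of $D$, with $g,h\in\Omega[u]$, lies outside $\m_{V(u)}$ if and only if there is $i$ such that $g_i\neq0$ and $h_j/g_i\in V$ for all $j$. This is an open condition, so the map is continuous.

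Let $\p\supseteq I$ be a prime of $D$, and let $v$ be the valuation of $D_\p$. Then $V=D_\p\cap\Omega$ belongs to $\V(R,I)$. For nonzero $g\in\Omega[u]$ we have $v(g)=\min v(g_i)$, because $u$ and the $g_i/g$ lie in $D$. So $D_\p=V(u)$, and $\p$ is the image of $V$. This proves the claim.

\vspace{2mm}
\noindent
Let $O$ be the henselization of $(B,IB)$, so that (i) holds. Put $S=O\otimes_BD$. As $S$ is integral over $O$, the ideal $IS$ lies in its Jacobson radical. Also $S/IS=D/ID$. By the claim $S$ is nonzero and has no nontrivial idempotents, so it is a domain by Fact 2.1(v), applied over $D$. By flatness of $O$ over $B$ we have $B\subseteq O\subseteq S$. So $O$ is a normal domain, again by Fact 2.1(v).

The fraction field $F'=O\otimes_BF(u)$ of $O$ is algebraic over $F(u)$. The ring $O$ contains the integral closure of $B$ in $F'$, so it is Pr\"ufer by Fact 2.2. Moreover
$$F'\otimes_F\Omega=F'\otimes_{F(u)}\Omega(u)=S\otimes_BF(u)$$
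is a domain. So $F'/F$ is regular.

Now let $E$ and $V$ be as in (ii). The residue field of $V$ is infinite. So there are $(E^*,V^*)\succ(E,V)$ and $u^*\in V^*$ whose residue is transcendental over $V/\m_V$. Embed $F(u)$ in $E^*$ over $F$ by $u\mapsto u^*$. The preimage of $V^*$ is $(V\cap F)(u)$. This ring contains $B$, since $V\cap F$ extends to a member of $\V(R,I)$. So we have a map of pairs $(B,IB)\to(V^*,\m_{V^*})$, and by Fact 2.1(iv) it extends to $O$. The extension is injective, because it is injective on $B$ and $O$ is a domain algebraic over $B$. Hence $F'$ embeds in $E^*$ over $F$. \qed

\vspace{5mm}
\noindent
Several ingredients of this section are classical. Lemma 2.4 is a standard step in relative quantifier elimination for henselian valued fields. When $O$ is a valuation ring and $J$ its maximal ideal, Proposition 2.6 is contained in the work of Basarab \cite{Basarab} and Kuhlmann \cite{Kuhlmann}. Lemma 2.3 is a form of Zariski's connectedness theorem, and the ring $D$ is a Kronecker function ring in the sense of Krull (see \cite{Gilmer}). Pr\"ufer domains are also central in Ershov's theory of multi-valued fields \cite{Ershov}. The families of valuations there are Boolean or nearly so, whereas Corollary 2.5 depends on the family being connected.

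\section{Proof of Theorem 1.4}
Fix a field $K$ satisfying (a) or (b) of Theorem 1.4. Most of the work goes into the following proposition.

\begin{Proposition} Let $F\succ K$, and let $R$ be a henselian local ring with $K\subseteq R\subseteq F$. Let $\phi:A\to A'$ be an isomorphism between subfields of $R$ such that $\phi(x)-x\in\m_R$ for all $x\in A$. Then $\phi$ is a partial elementary map of $F$.
\end{Proposition}

\noindent
{\em Proof of Proposition 3.1 in case (a).}
\newline
We use the following case of the elementary equivalence theorem for $PAC$ fields \cite[Theorem 20.3.3]{FJ}. Let $F$ be a perfect $PAC$ field with subfields $A,A'$, and let $\Phi:A^{\alg}\to(A')^{\alg}$ be an isomorphism commuting with $\Gal(F)$. Then the restriction of $\Phi$ to $A^{\alg}\cap F$ is a partial elementary map of $F$.

Let $\tilde R$ be the integral closure of $R$ in $F^{\alg}$. It is a domain which is integral over a henselian local ring, so it is local. It contains $A^{\alg}$ and $(A')^{\alg}$. The residue map is injective on each of these fields. It has the same image on both, namely the algebraic closure of the common image of $A$ and $A'$. So there is a unique isomorphism $\Phi:A^{\alg}\to(A')^{\alg}$ with $\Phi(x)-x\in\m_{\tilde R}$ for all $x$, and $\Phi$ extends $\phi$. The group $\Gal(F)$ stabilizes $\m_{\tilde R}$, $A^{\alg}$ and $(A')^{\alg}$, so by uniqueness it commutes with $\Phi$. Hence $\phi$ is elementary. \qed

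\vspace{5mm}
\noindent
In the next three lemmas we assume (b), witnessed by $\W$. Call a field $E\supseteq K$ a {\em locality} if either $E$ is real closed, or $E$ has a henselian valuation $w$ such that, for one of the pairs $(s,f)$ from Definition 1.2(i), $w(s)>0$ and $f$ has no root in $E$.

\begin{Lemma} Let $F\succ K$, and let $Y$ be a smooth geometrically integral affine $F$-variety which has a point in every locality containing $F$. Then $Y(F)\neq\emptyset$.
\end{Lemma}
\noindent
{\em Proof.} Suppose that $Y(F)=\emptyset$. Embed $F$ elementarily over $K$ in an ultrapower $K^\Lambda/\mathcal U$. Choosing representatives for the coefficients of the equations of $Y$ gives affine $K$-schemes $Y_\lambda$. Smoothness and geometric integrality are first order conditions on the coefficients. So for $\mathcal U$-almost all $\lambda$, the scheme $Y_\lambda$ is smooth and geometrically integral and has no $K$-point.

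For such $\lambda$, hypothesis (b) gives a field $E_\lambda$ with $Y_\lambda(E_\lambda)=\emptyset$, which is a real closure of $K$ or is $K_w$ for some $w\in\W$. There are only finitely many pairs $(s,f)$, so the ultraproduct $E$ of the $E_\lambda$ is a locality. It contains $F$ and $Y(E)=\emptyset$, a contradiction. \qed

\vspace{2mm}
\noindent
The next argument is of a kind familiar from Prestel and Ziegler \cite{PZ}.

\begin{Lemma} Let $E$ be a locality, and let $(R,I)$ be a henselian pair with $K\subseteq R\subseteq E$. Then $E$ has a henselian valuation ring $V$ with $R\subseteq V$ and $I\subseteq\m_V$.
\end{Lemma}
\noindent
{\em Proof.} If $E$ is real closed put $f=x^2+1$. Otherwise let $w,s,f$ be as in the definition of a locality. For $y\in I$ the polynomial $x-yf(x)$ has a root in $R$, by Fact 2.1(ii). As $f$ has no root in $E$, this gives
$$I\subseteq\{x/f(x):x\in E\}.\eqno(**)$$

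Suppose that $E$ is real closed. Let $V$ be the convex hull of $R$, which is a henselian valuation ring. By $(**)$ we have $|ry|\leq1/2$ for all $r\in R$ and $y\in I$. So no element of $I$ is a unit of $V$.

In the other case extend $w$ to $E^{\alg}$, and let $\alpha_1,\dots,\alpha_n\in K^{\alg}$ be the roots of $f$. Put $\rho=\max_{i\neq j}w(\alpha_i-\alpha_j)$. Each $\alpha_i$ has a conjugate $\alpha_j\neq\alpha_i$ over $E$. For $x\in E$, henselianity gives $w(x-\alpha_i)=w(x-\alpha_j)$, and so $w(x-\alpha_i)\leq\rho$. Now
$$\frac{x}{f(x)}=\Big(1+\frac{\alpha_1}{x-\alpha_1}\Big)\prod_{i>1}\frac1{x-\alpha_i}.$$
So $w(x/f(x))$ has a lower bound, independent of $x$, in the divisible hull of $w(K^\times)$. By $(**)$ there is $c\in K^\times$ such that $w(y)\geq w(c)$ for all $y\in I$. Since $K\subseteq R$ we may apply this to $yc/s$, and we obtain $w(y)\geq w(s)>0$ for all $y\in I$.

Let $O_w$ be the valuation ring of $w$ in $E$, and let $V$ be the ring generated by $O_w$ and $R$. It is a coarsening of $O_w$, so it is henselian. If some $y\in I$ were a unit of $V$, then $1=\sum o_ir_iy$ with $o_i\in O_w$ and $r_i\in R$. This is impossible, as $w(r_iy)>0$ for each $i$. \qed

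\begin{Lemma} Let $F\succ K$, and let $(R,I)$ be a henselian pair with $K\subseteq R\subseteq F$. Then there are $M\succ F$ and a Pr\"ufer domain $O\supseteq R$ with fraction field $M$ such that $(O,IO)$ is henselian.
\end{Lemma}
\noindent
{\em Proof.} Let $F'$ and $O_1$ be the field and ring given by Lemma 2.7. We check that $F$ is existentially closed in $F'$, that is, that every finitely generated $F$-subalgebra $C$ of $F'$ has an $F$-homomorphism to $F$. After inverting an element of $C$ we may assume that $Y=\Spec C$ is smooth. It is geometrically integral because $F'/F$ is regular. Let $E\supseteq F$ be a locality. By Lemmas 3.3 and 2.7(ii), $Y$ has a point in an elementary extension of $E$, and hence in $E$. By Lemma 3.2, $Y(F)\neq\emptyset$.

So there is $F_1\succ F$ containing $F'$. Repeat the construction with $F_1$ and the pair $(O_1,IO_1)$, and so on. We get an elementary chain $F=F_0\prec F_1\prec\cdots$ and Pr\"ufer domains $O_1\subseteq O_2\subseteq\cdots$, such that $(O_n,IO_n)$ is henselian and the fraction field of $O_n$ lies between $F_{n-1}$ and $F_n$. Take $M=\bigcup F_n$ and $O=\bigcup O_n$. \qed

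\vspace{2mm}
\noindent
{\em Proof of Proposition 3.1 in case (b).}
\newline
Apply Lemma 3.4 to $(R,\m_R)$. The nonzero elements of $A$ are units of $R$, so $\phi$ is $\m_R$-close. By Proposition 2.6, applied to $(O,\m_RO)$, it is a partial elementary map of $M$, and hence of $F$. \qed

\vspace{5mm}
\noindent
It remains to pass from types to definable sets. The connection used here, between \'etale neighbourhoods and henselian local subrings, is studied in \cite{JWY} and \cite{LIH}.

\vspace{2mm}
\noindent
{\em Proof of Theorem 1.4.}
\newline
We first check that $K$ is large. Otherwise there is a smooth connected affine curve $Y$ with $Y(K)$ finite and nonempty. Having a rational point, $Y$ is geometrically integral. In case (a) the curve $Y\setminus Y(K)$ then has a $K$-point, which is absurd. In case (b) this curve has a point in each real closure of $K$ and each $K_w$ with $w\in\W$, because these fields are large \cite{Pop1}. So we reach the same contradiction. Largeness is an elementary property.

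Now let $K_0\equiv K$ and let $X\subseteq K_0^n$ be definable. By Noetherian induction it suffices to prove the following.

\vspace{2mm}
\noindent
{\em Claim.} Every irreducible closed $K_0$-subvariety $Z$ of $\mathbb A^n$ has a nonempty Zariski open subset $U$ such that $X\cap U(K_0)$ is \'etale open in $Z(K_0)$.

\vspace{2mm}
\noindent
Let $P$ be the set of points of $X\cap Z(K_0)$ which lie in the closure of $Z(K_0)\setminus X$ for the \'etale open topology. If $P$ is not Zariski dense in $Z$, we may take for $U$ the complement in $Z$ of its Zariski closure. So suppose that $P$ is Zariski dense in $Z$.

By the local structure of \'etale morphisms, the \'etale open topology over any field has a basis consisting of the sets
$$N(g,h)=\Big\{x:\exists y\ \Big(g(x,y)=0\ \wedge\ h(x,y)\frac{\partial g}{\partial y}(x,y)\neq0\Big)\Big\},$$
where $g,h$ are polynomials over that field and $y$ is a single variable. For each $d$ there is a formula $\theta_d(x)$ over $K_0$ saying that every $N(g,h)$ which contains $x$, with $g,h$ of degree at most $d$, meets $Z\setminus X$. The points of $P$ satisfy all the $\theta_d$. By compactness there are $K_1\succ K_0$ and $a\in X(K_1)$ such that $a$ is a generic point of $Z$ over $K_0$ and satisfies all the $\theta_d$. Enlarging $K_1$, we may assume that also $K\prec K_1$.

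Every \'etale open neighbourhood of $a$ in $K_1^n$ meets $(Z\setminus X)(K_1)$. By compactness again, there are $F\succ K_1$ and $b\in(Z\setminus X)(F)$ such that $b\in\pi(Y(F))$ for every \'etale $K_1$-morphism $\pi:Y\to\mathbb A^n$ with $Y$ affine and $a\in\pi(Y(K_1))$.

Let $H$ be the henselization of the local ring of $\mathbb A^n_{K_1}$ at $a$. It is a filtered colimit of coordinate rings of such varieties $Y$. For each of them, the set of $F$-points of $Y$ above $b$ is finite and nonempty. So the inverse limit of these sets is nonempty. An element of it is a $K_1$-homomorphism $H\to F$ sending the coordinate functions to $b_1,\dots,b_n$. Let $R$ be its image. As a nonzero quotient of $H$, the ring $R$ is henselian and local. It contains $K_1$, and $b_i-a_i\in\m_R$ for each $i$.

Let $g\in K_0[x_1,\dots,x_n]$. If $g(a)=0$ then $g$ vanishes on $Z$, so $g(b)=0$. If $g(a)\neq0$ then $g(b)\in g(a)+\m_R$ is a unit of $R$. So $K_0(b)\subseteq R$, and $a\mapsto b$ defines a $K_0$-isomorphism $K_0(a)\to K_0(b)$ which is the identity modulo $\m_R$. By Proposition 3.1, $a$ and $b$ have the same type over $K_0$ in $F$. But $a\in X(F)$ and $b\notin X(F)$. This contradiction proves the claim, and with it Theorem 1.4. \qed

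\end{document}
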